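\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}^\infty}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The corona problem with derivative bounds]{The Corona Problem with Derivative Bounds and the Multipliers of the Bloch Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the equations in Carleson's corona theorem, Wolff's ideal
theorem and Treil's stable rank theorem have bounded holomorphic
solutions whose derivatives are dominated at every point of the unit
disk by a fixed positive integral transform of the derivatives of the
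data. Consequently the three theorems hold, with the same solutions,
in a large family of subalgebras of $\mathcal{H}^\infty$. The family
includes the multipliers of the Bloch space, which settles the corona
problem for the multipliers of $\mathcal{Q}_p$ in the remaining range
$p>1$. It also includes the bounded functions of the little Bloch
space and the multipliers of every $\mathcal{Q}_K$.
\end{abstract}
\maketitle

\section{Introduction}

This paper grew out of a corona problem left open at the end of Xiao's
article \cite{X2}. We approach it through a question about the algebra
$\Hi$ of all bounded holomorphic functions on the unit disk $\D$:

\bigskip
\noindent{\bf Question 1.1.} \textit{Given corona data
$f=(f_1,f_2,\dots)$, does the equation $f\cdot g=1$ have a bounded
holomorphic solution $g$ such that $|g'|$ is everywhere dominated by a
weighted integral of $|f'|$?}
\bigskip

Here $f$ and $g$ take values in $\ell^2$, whose norm is written
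$|\cdot|$, and $f\cdot g=\sum_jf_jg_j$. Corona data are holomorphic
maps with $0<\delta\le|f|\le1$. Bounded solutions exist by Carleson's
theorem \cite{Car} and its extension to infinitely many functions by
Rosenblum, Tolokonnikov and Uchiyama (see \cite[Appendix 3]{Nik}).
Boundedness alone gives only $|g'(z)|\le C/(1-|z|^2)$, however slowly
$f$ varies. The weighted integral that we use is
$$
\PP\phi(z)=\int_\D\frac{1-|w|^2}{|1-\bar wz|^3}\,\phi(w)\,dA(w),\qquad \phi\ge0,
$$
where $dA$ is area measure normalized by $A(\D)=1$. Question 1.1 has a
positive answer, even in the generality of Wolff's theorem on ideals
\cite[Chapter VIII]{Ga}.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. If
$f:\D\to\ell^2$ and $h:\D\to\mathbb C$ are holomorphic and
$|h|\le|f|\le1$, then there is a holomorphic $g:\D\to\ell^2$ such that
$$
f\cdot g=h^3,\qquad |g|\le C,\qquad |g'|\le C\,\PP(|f'|+|h'|)\quad\hbox{on }\D.
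$$
In particular, if $0<\delta\le|f|\le1$, then $f\cdot g=1$ has a
holomorphic solution with
$$
|g|\le C\delta^{-3}\quad\hbox{and}\quad |g'|\le C\delta^{-3}\,\PP|f'|.
$$
\end{theorem}

For two functions, Treil \cite{Tr} proved that one component of the
solution can be chosen invertible in $\Hi$. His theorem has the same
refinement, with $\PP^2=\PP\circ\PP$ in place of $\PP$.

\begin{theorem}\label{t2}
If $f=(f_1,f_2)$ is holomorphic on $\D$ and $0<\delta\le|f|\le1$, then
there is a holomorphic $g:\D\to\mathbb C$ such that
$$
|f_1+gf_2|\ge C_\delta^{-1},\qquad |g|\le C_\delta,\qquad
|g'|\le C_\delta\,\PP^2|f'|\quad\hbox{on }\D,
$$
where $C_\delta$ depends only on $\delta$.
\end{theorem}

These estimates lead to a solution of the problem mentioned above.

\bigskip
\noindent{\bf Question 1.2.} \textit{Is the corona theorem true in the
multiplier algebra $\mathsf M(\mathcal Q_p)$ when $p>1$? For which
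other spaces $X$ is it true in $\mathsf M(X)$ and in $\Hi\cap X$?}
\bigskip

Put $\rho(z)=1-|z|^2$ and $\sigma_a(z)=(a-z)/(1-\bar az)$. For a Borel
function $K\ge0$ on $(0,1]$, the space $\mathcal Q_K$ consists of the
holomorphic functions $h$ for which
$$
a\mapsto\int_\D|h'(z)|^2K\big(1-|\sigma_a(z)|^2\big)\,dA(z)
$$
is bounded on $\D$; in $\mathcal Q_{K,0}$ it must also tend to $0$ as
$|a|\to1$ (see \cite{WZ}). The choice $K(t)=t^p$ gives $\mathcal Q_p$.
This is $\mathcal{BMOA}$ for $p=1$, and for $p>1$ it is the Bloch
space $\mathcal B$, defined by $\sup\rho|h'|<\infty$ (see \cite{AL}).
The little Bloch space $\mathcal B_0$ is defined by
$\rho(z)|h'(z)|\to0$ as $|z|\to1$. We write
$$
\mathsf M(X)=\{g\in\Hi:\ gX\subseteq X\}.
$$
The requirement $g\in\Hi$ is automatic when $X$ is a Banach space that
contains the constants and has continuous point evaluations. The
corona theorem for $\mathsf M(\mathcal Q_p)$ was proved by
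Tolokonnikov \cite{To} for $p=1$ and by Pau \cite{P} for $0<p<1$. The
range $p>1$ is the one recorded as open in the final remark of
\cite{X2}.

Call a nonempty family $\mathcal L$ of measurable functions
$\D\to[0,\infty]$ \textit{stable} if, whenever it contains $\phi$ and
$\psi$, it contains $\PP\phi$ and every nonnegative measurable
function dominated by a constant multiple of $\phi+\psi$. Call $X$
\textit{admissible} if, for some stable $\mathcal L$,
$$
X=X(\mathcal L)=\{h\hbox{ holomorphic on }\D:\ |h'|\in\mathcal L\}.
$$

\begin{theorem}\label{t3}
Let $X$ be admissible, and let $\mathcal A$ be either $\Hi\cap X$ or
$\mathsf M(X)$.
\begin{enumerate}
\item[\rm(i)] For $f_1,\dots,f_n\in\mathcal A$, the equation
$\sum f_jg_j=1$ is solvable in $\mathcal A$ if and only if
$\inf_\D\sum|f_j|>0$.

\item[\rm(ii)] If $h,f_1,\dots,f_n\in\mathcal A$ and
$|h|\le\sum|f_j|$, then $h^3\in f_1\mathcal A+\dots+f_n\mathcal A$.

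\item[\rm(iii)] If $f_1,f_2\in\mathcal A$ and
$\inf_\D(|f_1|+|f_2|)>0$, then $f_1+gf_2$ is invertible in
$\mathcal A$ for some $g\in\mathcal A$. Thus $\mathcal A$ has Bass
stable rank one.
\end{enumerate}
In each case the solution can be chosen to depend only on the data,
and not on $\mathcal A$. The following spaces are admissible:
\begin{enumerate}
\item[\rm(a)] $\mathcal B$, $\mathcal B_0$, and the space defined by
$\sup\rho|h'|/\tau(\rho)<\infty$, whenever
$\tau:(0,1]\to(0,\infty)$ satisfies
$\tau(t)\le C\tau(s)\max\{1,(t/s)^\alpha\}$ for all $s,t$, with some
$C>0$ and $\alpha\in[0,1)$;

\item[\rm(b)] $\mathcal Q_K$ and $\mathcal Q_{K,0}$ for every $K$, in
particular $\mathcal Q_p$ for every $p>0$;

\item[\rm(c)] the space defined by $\int_\D|h'|^2v\,dA<\infty$, for
every positive superharmonic $v$;

\item[\rm(d)] the space defined by
$\int_\D|h'|^q\rho^\alpha dA<\infty$, for $1\le q<\infty$ and
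$-1<\alpha<2q-1$.
\end{enumerate}
\end{theorem}

In particular, $\D$ is dense in the maximal ideal spaces of
$\mathsf M(\mathcal B)$ and of $\Hi\cap\mathcal B_0$. The latter is
the algebra of bounded holomorphic functions that are constant on
every Gleason part of $\Hi$ other than $\D$ (see \cite{Bi}).

Each of the next three sections proves one theorem and closes with a
remark on related work. We write $a\lesssim b$ for $a\le Cb$, and
$a\approx b$ for $a\lesssim b\lesssim a$. The constants are absolute
in Section 2 and may depend on $\delta$ in Section 3. Normalized arc
length on $\T=\partial\D$ is denoted by $ds$, and
$\partial\db=\Delta/4$.

\section{Proof of Theorem \ref{t1}}

We begin with some elementary properties of $\PP$. The substitution
$w=\sigma_z(\xi)$ gives
\begin{equation}\label{e:inv}
\rho(z)\PP\phi(z)=\int_\D\frac{(\rho\phi)(\sigma_z(\xi))}{|1-\bar z\xi|}\,dA(\xi).
\end{equation}
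Since $|1-\bar z\xi|\ge|z-\xi|$, it follows that
$\PP(1/\rho)\le2/\rho$. Let $D_z=\{w:|w-z|\le(1-|z|)/2\}$. Then
$\PP\phi\approx\PP\phi(z)$ on $D_z$, and
\begin{equation}\label{e:far}
|1-\bar wz|\le\rho(z)+|z-w|\le5|z-w|,\qquad w\in\D\setminus D_z.
\end{equation}
If $F:\D\to\ell^2$ is holomorphic and $|F|\le1$, the Schwarz--Pick
lemma and the reproducing formula
$F'(z)=2\int_\D\rho(w)(1-\bar wz)^{-3}F'(w)\,dA(w)$ give
\begin{equation}\label{e:F}
|F'|\le1/\rho,\qquad \sup_{D_z}|F'|\lesssim\PP|F'|(z)\le2/\rho(z).
\end{equation}
For a continuous function $b$ we use the following substitute for the
gradient:
$$
\osc b(z)=\rho(z)^{-1}\sup\big\{|b(\zeta)-b(z)|:\ |\zeta-z|\le(1-|z|)/4\big\}.
$$
If $b$ is holomorphic, then $|b'|\le8\osc b$ by Cauchy's estimate.

By a \textit{test function} we mean an $\ell^2$-valued function $u$
that is harmonic near $\overline\D$. Put
$|\nabla u|=|\partial u|+|\db u|$ and $\|u\|_1=\int_\T|u|\,ds$. For a
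bounded measurable $W\ge0$ put
$$
N_W(u)=\|u\|_1+\int_\D|\db u|\,W\rho\,dA.
$$
The usual duality proof of the corona theorem tests only against
holomorphic $u$. We shall test against all harmonic $u$, paying for
the failure of holomorphy by the second term of $N_W$. The first lemma
makes this possible: it controls the full gradient by $\db u$, up to a
term that can later be absorbed.

\begin{lemma}\label{l:key}
For every test function $u$ and every bounded measurable $W\ge0$,
$$
\int_\D|\nabla u|\,W\rho\,dA\le2\int_\D|\db u|\,W\rho\,dA
+2\Big(\|u\|_1\int_\D|u|\,W^2\rho\,dA\Big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\eta>0$ and $R=(|u|^2+\eta^2)^{1/2}$. In terms of the Hermitian
inner product,
$2R\,\partial R=\langle\partial u,u\rangle+\langle u,\db u\rangle$.
Since $u$ is harmonic, we also have
$2R\,\partial\db R+2|\partial R|^2=|\partial u|^2+|\db u|^2$. Hence
\begin{equation}\label{e:R}
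|\partial R|\le\frac{|\nabla u|}2,\qquad
\partial\db R\ge\frac{\gamma^2}{4R},\qquad\hbox{where }\
\gamma=\big||\partial u|-|\db u|\big|.
\end{equation}
For $\Psi\ge0$ smooth on $\overline\D$, Green's formula gives
\begin{equation}\label{e:green}
\int_\D\rho\,\partial\db\Psi\,dA=\int_\T\Psi\,ds-\int_\D\Psi\,dA\le\int_\T\Psi\,ds.
\end{equation}
Thus $\int_\D\gamma^2R^{-1}\rho\,dA\le4\int_\T R\,ds$, and by the
Cauchy--Schwarz inequality
$$
\int_\D\gamma\,W\rho\,dA\le2\Big(\int_\T R\,ds\int_\D R\,W^2\rho\,dA\Big)^{1/2}.
$$
Let $\eta\to0$ and use $|\nabla u|\le2|\db u|+\gamma$.
\end{proof}

\begin{lemma}\label{l:emb}
Let $F\not\equiv0$ be $\ell^2$-valued and holomorphic near
$\overline\D$, with $|F|\le1$ on $\D$. Then every test function $u$
satisfies
$$
\int_\D|u|\frac{|F'|^2}{|F|}\rho\,dA+\int_\D|\nabla u||F'|\rho\,dA\lesssim N_{|F'|}(u).
$$
\end{lemma}

\begin{proof}
Call the two integrals $I$ and $J$, and let $N=N_{|F'|}(u)$. Take $R$
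as above and $S=(|F|^2+\eta^2)^{1/2}$. Applying \eqref{e:R} to both
$u$ and $F$, we get
$$
\partial\db(RS)\ge R\,\partial\db S-2|\partial R||\partial S|
\ge\frac{|u||F'|^2}{4S}-\frac{|\nabla u||F'|}2.
$$
Use \eqref{e:green} with $\Psi=RS$ and let $\eta\to0$. This gives
$I\le4\|u\|_1+2J$, so $I$ is finite. Lemma \ref{l:key} with $W=|F'|$
gives $J\le2N+2\sqrt{NI}$. Therefore $I\le8N+4\sqrt{NI}$, whence
$I\le32N$ and $J\le14N$.
\end{proof}

Next we turn estimates by $N_W$ into solutions of the $\db$-equation.
For bounded measurable $G$ write
$$
\mathsf CG(z)=\int_\D\frac{\rho(z)\,G(w)}{(z-w)(1-\bar zw)}\,dA(w).
$$

\begin{lemma}\label{l:dual}
Let $G:\D\to\ell^2$ and $W$ be bounded and measurable, with
$|G|\le W$. Suppose that
$$
\Big|\int_\D u\cdot G\,dA\Big|\le N_W(u)
$$
for all test functions $u$. Then there is a continuous
$b:\overline\D\to\ell^2$ such that $\db b=G$ on $\D$ in the sense of
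distributions, and
$$
|b(z)|\le1+|\mathsf CG(z)|,\qquad
\osc b(z)\lesssim\sup_{D_z}W+\PP W(z),\qquad z\in\D.
$$
\end{lemma}

\begin{proof}
The map $u\mapsto(u|_\T,\ W\rho\,\db u)$ embeds the test functions,
normed by $N_W$, isometrically in
$L^1(\T,\ell^2)\oplus_1L^1(\D,\ell^2)$. By the Hahn--Banach theorem
there are $\ell^2$-valued measurable functions $\beta$ on $\T$ and $m$
on $\D$, with $|\beta|\le1$ and $|m|\le W$, such that for all test
functions
\begin{equation}\label{e:HB}
\int_\D u\cdot G\,dA=\int_\T u\cdot\beta\,ds+\int_\D(\db u\cdot m)\,\rho\,dA.
\end{equation}
Define
$$
b(z)=\int_\D\frac{\rho(w)}{(1-\bar wz)(z-w)}\,G(w)\,dA(w)
-\int_\D\frac{\rho(w)}{(1-\bar wz)^2}\,m(w)\,dA(w).
$$
Both kernels have modulus at most $2/|z-w|$. They are therefore
uniformly integrable, and $b$ is continuous on $\overline\D$. The
first kernel equals $(z-w)^{-1}+\bar w(1-\bar wz)^{-1}$ and the second
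is holomorphic in $z$, so $\db b=G$.

For $w\in\D$, Poisson's formula and a Fourier expansion give,
respectively,
$$
\int_\T\frac{\zeta\rho(w)\,u(\zeta)}{(1-\bar w\zeta)(\zeta-w)}\,ds(\zeta)=u(w),\qquad
\int_\T\frac{\zeta\,u(\zeta)}{(1-\bar w\zeta)^2}\,ds(\zeta)=\db u(w).
$$
By Fubini's theorem and \eqref{e:HB},
$\int_\T u\cdot\zeta b\,ds=\int_\T u\cdot\beta\,ds$ for every test
function. Hence $\zeta b(\zeta)=\beta(\zeta)$ almost everywhere, and
$|b|\le1$ on $\T$. The Cauchy--Pompeiu formula, applied to
$w\mapsto\rho(z)b(w)/(1-\bar zw)$, reads
$$
b(z)=\int_\T\frac{\rho(z)}{|\zeta-z|^2}\,b(\zeta)\,ds(\zeta)+\mathsf CG(z).
$$
This proves the bound for $|b(z)|$.

Finally let $|\zeta-z|\le(1-|z|)/4$. The integrals over $D_z$
contribute $\lesssim\rho(z)\sup_{D_z}W$ to each of $b(\zeta)$ and
$b(z)$. For $w\notin D_z$, \eqref{e:far} gives
$$
|1-\bar w\zeta|\ge|\zeta-w|\ge|z-w|/2\ge|1-\bar wz|/10,
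$$
so the derivatives at $\zeta$ of both kernels are
$\lesssim\rho(w)|1-\bar wz|^{-3}$. The integrals over
$\D\setminus D_z$ thus contribute $\lesssim\rho(z)\PP W(z)$ to
$|b(\zeta)-b(z)|$.
\end{proof}

\begin{lemma}\label{l:wolff}
Let $F$ be as in Lemma \ref{l:emb}, and let $G:\D\to\ell^2$ be $C^1$
with bounded first derivatives. If $|G|\le|F'|$ and
$|F||\partial G|\le|F'|^2$, then $|\mathsf CG|\le4$, and
$$
\Big|\int_\D u\cdot G\,dA\Big|\lesssim N_{|F'|}(u)
$$
for all test functions $u$.
\end{lemma}

\begin{proof}
The kernel of $\mathsf C$ is $\partial_w\log|\sigma_z(w)|^{-2}$, so
integration by parts gives
$$
|\mathsf CG(z)|\le\int_\D\frac{|F'|^2}{|F|}\log\frac1{|\sigma_z|^2}\,dA.
$$
For $S=(|F|^2+\eta^2)^{1/2}$ we have $|F'|^2/S\le4\,\partial\db S$.
By Green's formula, $\int_\D\partial\db S\,\log|\sigma_z|^{-2}dA$ is
the Poisson integral of $S$ at $z$ minus $S(z)$, which is at most
$1$. Letting $\eta\to0$ proves $|\mathsf CG|\le4$.

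Put $\Psi=u\cdot G$. From $\int_\D\partial(z\rho\Psi)\,dA=0$ and
$\partial(z\rho)=2\rho-1$ we obtain
$\int_\D\Psi\,dA=\int_\D(z\,\partial\Psi+2\Psi)\rho\,dA$. Since
$\rho|G|\le1$, the modulus of this integral is at most
$$
\int_\D\Big(|\partial u||F'|+|u|\frac{|F'|^2}{|F|}\Big)\rho\,dA+2\int_\D|u|\,dA.
$$
Now apply Lemma \ref{l:emb} and the inequality
$\int_\D|u|\,dA\le\|u\|_1$.
\end{proof}

We can now prove the theorem. The case $f\equiv0$ is trivial. Suppose
first that $f\not\equiv0$ and that the hypotheses hold on a
neighborhood of $\overline\D$. Put $F=(h,f)/\sqrt2$, so that
$|F|\le|f|\le1$, and define a vector $\varphi$ and an antisymmetric
matrix $G$ by
$$
\varphi_j=\frac{h^3\,\overline{f_j}}{|f|^2},\qquad
G_{jk}=\frac{h^3\,\overline{(f_j'f_k-f_jf_k')}}{|f|^4}.
$$
We use the Hilbert--Schmidt norm on matrices, and so regard $G$ as
$\ell^2$-valued. If $f$ has a zero of order $n$ at $z_0$, write
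$(f,h)=(z-z_0)^n(\tilde f,\tilde h)$. Then
$\varphi=(z-z_0)^{2n}\tilde\varphi$ and $G=(z-z_0)^n\tilde G$, where
$\tilde\varphi$ and $\tilde G$ are formed from $\tilde f$ and
$\tilde h$. Thus $\varphi$ and $G$ are smooth on $\overline\D$.
Differentiation gives $\db\varphi=Gf$. Because $|h|\le|f|\le1$ and
$$
\big|\partial(h^3|f|^{-4})\big|\le(3|h'|+2|f'|)\,|f|^{-2},
$$
it also gives
$$
|\varphi|\le1,\qquad |\partial\varphi|+|\db\varphi|+|G|\lesssim|F'|,\qquad
|F||\partial G|\lesssim|F'|^2.
$$
Apply Lemmas \ref{l:wolff} and \ref{l:dual}, with $W=|F'|$, to a small
absolute multiple of $G$. In view of \eqref{e:F} we obtain a
continuous matrix function $b$ with
$$
\db b=G,\qquad |b|\lesssim1,\qquad \osc b\lesssim\PP|F'|.
$$
Replacing $b$ by $(b-b^{T})/2$, we may assume that $b$ is
antisymmetric. Let $g=\varphi-bf$. Then $\db g=0$,
$f\cdot g=f\cdot\varphi=h^3$ and $|g|\lesssim1$. Moreover
$$
|g'|\lesssim\osc g\lesssim\osc\varphi+\osc b+\osc f\lesssim\PP|F'|\le\PP(|f'|+|h'|).
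$$

In the general case, let $g_r$ be the solution just found for the data
$f(rz)$ and $h(rz)$, where $0<r<1$. Along a sequence $r\to1$, each
component of $g_r$ converges locally uniformly. Call the limit $g$.
For every $z$ we have $g_r(z)\to g(z)$ weakly and $f(rz)\to f(z)$ in
norm, so $f\cdot g=h^3$ and $|g|\lesssim1$. The derivatives of the
dilated data converge pointwise and are bounded by $1/\rho$. The
estimate for $g'$ therefore follows from Fatou's lemma and dominated
convergence. The last assertion of Theorem \ref{t1} is the case
$h\equiv\delta$. \qed

\begin{remark}
The reduction to the matrix $G$, and the combination of duality with
Green's formula, come from Wolff's proof of the corona theorem
\cite[Chapter VIII]{Ga}. For holomorphic $u$, Lemma \ref{l:emb} is a
form of Uchiyama's embedding lemma (see \cite[Appendix 3]{Nik}). The
additional step here is the passage to harmonic $u$ by Lemma
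\ref{l:key}, which yields the correction $m$ with $|m|\le W$. That
such a local correction should exist is suggested by Uchiyama's
constructive Fefferman--Stein decomposition \cite{U} and by
Varopoulos's martingale approach to the corona theorem \cite{V}.
\end{remark}

\section{Proof of Theorem \ref{t2}}

Since $\PP^2(1/\rho)\le4/\rho$, the limiting argument at the end of
Section 2 applies again. So we assume that $f$ is holomorphic near
$\overline\D$. The plan is to extend $\log f_1$, with bounded real
part, from the set where $f_2$ is small, and then to make the
extension holomorphic by Lemma \ref{l:dual}.

For $z\in\D\setminus\{0\}$ and $|\vartheta-\arg z|\le\pi/4$, let
$$
\gamma(z,\vartheta)=\{z+re^{i\vartheta}:\ 0<r<l\},\qquad l=l(z,\vartheta),
$$
be the segment from $z$ to $\T$ in the direction $\vartheta$. Let
$\Gamma(z)$ be the union of these segments. The function
$r\mapsto|z+re^{i\vartheta}|$ is convex and its slope lies between
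$1/\sqrt2$ and $1$. Hence
\begin{equation}\label{e:sector}
\rho(z+re^{i\vartheta})\approx l-r,\qquad l\approx\rho(z),\qquad
|1-\bar z\zeta|\approx\rho(z)\quad(\zeta\in\Gamma(z)).
\end{equation}
Define bounded functions on $\D$ by
$$
\omega(\zeta)=\int_{\{z:\ \zeta\in\Gamma(z)\}}\frac{|f'(z)|^2}{|\zeta-z|}\,dA(z),
\qquad W=|f'|+\omega.
$$

\begin{lemma}\label{l:omega}
We have $\omega\lesssim\PP|f'|$, and
$\int_\D|u|\,\omega\,dA\lesssim N_W(u)$ for all test functions $u$.
If $G$ is measurable and $|G|\le\omega$, then $|\mathsf CG|\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{e:F}, the points $z\in D_\zeta$ contribute
$\lesssim\rho(\zeta)\sup_{D_\zeta}|f'|^2\lesssim\PP|f'|(\zeta)$ to
$\omega(\zeta)$. If $z\notin D_\zeta$ and $\zeta\in\Gamma(z)$, then
$|\zeta-z|\approx|1-\bar z\zeta|\approx\rho(z)$ by \eqref{e:far} and
\eqref{e:sector}, so that
$$
\frac{|f'(z)|^2}{|\zeta-z|}\lesssim\frac{|f'(z)|}{\rho(z)^2}
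\approx\frac{\rho(z)|f'(z)|}{|1-\bar z\zeta|^3}.
$$
This proves the first assertion, and with it $\rho\,\omega\lesssim1$.

For $\Psi\ge0$, polar coordinates about $z$ give
$$
\int_\D\Psi\omega\,dA=\frac1\pi\int_\D|f'(z)|^2\int_{|\vartheta-\arg z|\le\pi/4}
\int_0^l\Psi(z+re^{i\vartheta})\,dr\,d\vartheta\,dA(z).
$$
On each segment,
$$
\int_0^l|u(z+re^{i\vartheta})|\,dr\le l\,|u(z)|
+\int_0^l(l-r)\,|\nabla u(z+re^{i\vartheta})|\,dr.
$$
Let $I=\int_\D|u|\,\omega\,dA<\infty$ and $N=N_W(u)$. The last two
displays and \eqref{e:sector} give the first inequality below; Lemmas
\ref{l:emb} and \ref{l:key} and the bound $\rho\,\omega^2\lesssim\omega$
give the second:
$$
I\lesssim\int_\D|u||f'|^2\rho\,dA+\int_\D|\nabla u|\,\omega\rho\,dA
\lesssim N+\sqrt{NI}.
$$
Hence $I\lesssim N$.

In $\mathsf CG(z)$, the integral over $D_z$ is $\lesssim1$ because
$\rho\,\omega\lesssim1$. Off $D_z$, the kernel is at most $5|u(w)|$ in
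modulus by \eqref{e:far}, where $u(w)=\rho(z)(1-\bar zw)^{-2}$. This
$u$ is holomorphic and $N_W(u)=\|u\|_1=1$, so the second assertion
applies.
\end{proof}

We also need to know that many of the segments avoid the set where
$f_2$ is small.

\begin{lemma}\label{l:rays}
There is $\epsilon\in(0,\delta/4)$, depending only on $\delta$, such
that the following holds for
$\Omega=\{\zeta\in\D:|f_2(\zeta)|<\epsilon\}$. If $z\ne0$ and
$|f_2(z)|\ge\delta/2$, then the set
$$
\Theta(z)=\{\vartheta:\ |\vartheta-\arg z|\le\pi/4,\ \gamma(z,\vartheta)\cap\Omega=\emptyset\}
$$
has Lebesgue measure $|\Theta(z)|\ge\pi/4$.
\end{lemma}

\begin{proof}
Let $a_k$ be the zeros of $\psi=f_2\circ\sigma_z$. By the canonical
factorization there is a positive measure $\nu$ on $\T$ such that
$$
\log\frac1{|\psi(\xi)|}=\frac12\sum_k\log\Big(1+\frac{\rho(a_k)\rho(\xi)}{|a_k-\xi|^2}\Big)
+\int_\T\frac{\rho(\xi)}{|a-\xi|^2}\,d\nu(a).
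$$
Let $\mu$ be the sum of $\nu$ and the masses $\rho(a_k)$ placed at the
points $a_k$. Taking $\xi=0$ shows that
$\mu(\overline\D)\le2\log(2/\delta)$. Use $\log(1+t^2)\le t^2$ when
$a_k\notin D_\xi$, and $\log(1+t^2)\lesssim\sqrt t$ when
$a_k\in D_\xi$. Splitting into dyadic annuli about $\xi$, we get
\begin{align*}
\log\frac1{|\psi(\xi)|}
&\lesssim\int_{\overline\D\setminus D_\xi}\frac{\rho(\xi)\,d\mu(a)}{|a-\xi|^2}
+\int_{D_\xi}\frac{d\mu(a)}{\sqrt{\rho(\xi)|a-\xi|}}\\
&\lesssim\sup_{r>0}\frac{\mu(\{a:|a-\xi|<r\})}r.
\end{align*}
By the Vitali covering lemma, $\{|\psi|<\epsilon\}$ is therefore
covered by disks whose radii have sum $\lesssim1/\log(1/\epsilon)$.

For $\zeta,\zeta'\in\Gamma(z)\cup\{z\}$, \eqref{e:sector} gives
$|\zeta-\zeta'|\approx\rho(z)|\sigma_z(\zeta)-\sigma_z(\zeta')|$. So
$\Gamma(z)\cap\Omega$ is a union of sets whose diameters have sum
$\lesssim\rho(z)/\log(1/\epsilon)$. For $\zeta\in\Gamma(z)\cap\Omega$
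the Schwarz lemma gives
$\delta/4\le|f_2(\zeta)-f_2(z)|\le2|\sigma_z(\zeta)|$, and thus
$|\zeta-z|\gtrsim\rho(z)$. The directions of the segments that meet
$\Omega$ consequently form a set of measure
$\lesssim1/\log(1/\epsilon)$. This is at most $\pi/4$ for small
$\epsilon$.
\end{proof}

We now construct the extension of $\log f_1$. Fix a smooth real
function $\Lambda$ on $\mathbb R$ with $\Lambda(t)=\frac12\log t$ for
$t\ge\delta^2/4$, and put $U=\Lambda(|f_1|^2)$. Then
$$
|U|\lesssim1,\qquad|\nabla U|\lesssim|f'|,\qquad|\Delta U|\lesssim|f'|^2,
$$
and $\Delta U$ vanishes outside $Z=\{z\in\D:|f_1(z)|<\delta/2\}$.
Since $|f|\ge\delta$, we have $|f_2|\ge\delta/2$ on $Z$, and
$U=\log|f_1|$ on $\Omega$.

For $z\in Z\setminus\{0\}$ define a vector field $V_z$ on $\D$,
written as a complex function, by
$$
V_z(\zeta)=\frac1{|\Theta(z)|}\,\frac{\zeta-z}{|\zeta-z|^2}
\quad\hbox{if }\ \zeta\in\bigcup_{\vartheta\in\Theta(z)}\gamma(z,\vartheta),
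$$
and $V_z(\zeta)=0$ otherwise. It is jointly measurable in $(z,\zeta)$,
because $\gamma(z,\vartheta)\cap\Omega\ne\emptyset$ is an open
condition on $(z,\vartheta)$. For real $\phi\in C_c^\infty(\D)$, the
Lebesgue integral of the Euclidean scalar product of $V_z$ and
$\nabla\phi$ equals
$$
\frac1{|\Theta(z)|}\int_{\Theta(z)}\int_0^l\frac{d}{dr}\phi(z+re^{i\vartheta})\,dr\,d\vartheta=-\phi(z).
$$
That is, $\operatorname{div}V_z$ is the unit mass at $z$. It follows
that the field
$$
V=\pi\int_ZV_z\,\Delta U(z)\,dA(z)
$$
satisfies
$$
\operatorname{div}V=\Delta U\ \hbox{ in }\D,\qquad
|V|\lesssim\omega,\qquad V=0\ \hbox{ on }\Omega.
$$
The bounded field $\nabla U-V$ is divergence free on the disk. Hence
there is a real Lipschitz function $\tilde U$ on $\D$ whose partial
derivatives are
$$
\tilde U_y=U_x-\operatorname{Re}V,\qquad \tilde U_x=-U_y+\operatorname{Im}V.
$$
The function $L=U+i\tilde U$ satisfies $\db L=V/2$ and
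$|\nabla L|\lesssim W\lesssim\PP|f'|$ almost everywhere. In particular
$\osc L\lesssim\PP|f'|$.

On $\Omega$, the function $L$ is holomorphic with real part
$\log|f_1|$. Thus $f_1=e^{L+ic}$ there, for a locally constant
$c:\Omega\to[0,2\pi)$. Fix a smooth real function $\chi$ that equals
$1$ on $(-\infty,\epsilon^2/4]$ and $0$ on $[\epsilon^2/2,\infty)$.
On $\Omega$ put
$$
\kappa=ic\,\chi(|f_2|^2),\qquad G_1=ic\,\chi'(|f_2|^2)\,\overline{f_2'},\qquad G_2=0,
$$
and on $\D\setminus\Omega$ put $\kappa=G_1=0$ and $G_2=V/(2f_2)$. Then
$\kappa$ and $G_1$ are smooth on $\D$ with bounded first derivatives,
and
$$
|\nabla\kappa|+|G_1|\lesssim|f'|,\qquad|\partial G_1|\lesssim|f'|^2,\qquad|G_2|\lesssim\omega.
$$
With $G=G_1+G_2$ we have $\db(L+\kappa)=f_2G$. On
$\Omega'=\{|f_2|<\epsilon/2\}$ we have $G=0$ and $e^{L+\kappa}=f_1$.

Lemma \ref{l:wolff}, with $F=f$, applies to a multiple of $G_1$, and
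Lemma \ref{l:omega} applies to a multiple of $G_2$. Together they give
$|\mathsf CG|\lesssim1$ and $|\int_\D uG\,dA|\lesssim N_W(u)$. Since
$|G|\lesssim W\lesssim\PP|f'|\lesssim\PP^2|f'|$, Lemma \ref{l:dual}
provides a continuous scalar function $b$ with
$$
\db b=G,\qquad|b|\lesssim1,\qquad\osc b\lesssim\PP^2|f'|.
$$
The function $H=L+\kappa-f_2b$ is holomorphic, and
$$
|\operatorname{Re}H|\le|U|+|b|\lesssim1,\qquad |H'|\lesssim\osc H\lesssim\PP^2|f'|.
$$
On $\Omega'$ the function $b$ is holomorphic and $e^H=f_1e^{-f_2b}$.
Let $E$ be the entire function $E(t)=(e^t-1)/t$. The two formulas
\begin{equation}\label{e:g}
g=\frac{e^H-f_1}{f_2}\ \hbox{ on }\{f_2\ne0\},\qquad
g=-f_1b\,E(-f_2b)\ \hbox{ on }\Omega'
\end{equation}
agree on their common domain and define a holomorphic function on
$\D$. It satisfies $|g|\lesssim1$ and $|f_1+gf_2|=|e^H|\gtrsim1$.

It remains to estimate $g'(z)$. If $|f_2(z)|\ge\epsilon/4$, the first
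formula in \eqref{e:g} gives $|g'(z)|\lesssim|H'(z)|+|f'(z)|$. If
$|f_2(z)|<\epsilon/4$, then by \eqref{e:F} the disk with center $z$
and radius $\epsilon(1-|z|)/8$ lies in $\Omega'$. Cauchy's estimate
gives $|b'(z)|\lesssim\osc b(z)$, and the second formula gives
$|g'(z)|\lesssim\osc b(z)+|f'(z)|$. In both cases
$|g'(z)|\lesssim\PP^2|f'|(z)$. \qed

\begin{remark}
The strategy of extending $\log f_1$ with bounded real part and then
solving a $\db$-equation is Treil's \cite{Tr}, and Lemma \ref{l:rays}
is a variant of a classical estimate used in the construction of
Carleson contours (see \cite[Chapter VIII, \S3]{Ga}). Treil obtains
the extension from a system of slits. We average over all good
segments instead, which keeps $\db L$ below $\PP|f'|$ up to a
constant. Neither Carleson's nor Treil's theorem has been used.
\end{remark}

\section{Proof of Theorem \ref{t3}}

Let $X=X(\mathcal L)$ with $\mathcal L$ stable, and consider first
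$\mathcal A=\Hi\cap X$. By the product and quotient rules,
$\mathcal A$ is a unital algebra, and each of its elements that is
bounded away from zero is invertible in $\mathcal A$. The necessity in
(i) is clear. For the other assertions, normalize the data by constant
factors and apply Theorem \ref{t1} or Theorem \ref{t2}. The majorants
$\PP|f'|$, $\PP(|f'|+|h'|)$ and $\PP^2|f'|$ belong to $\mathcal L$, so
the solutions belong to $\mathcal A$. They were constructed without
reference to $\mathcal L$.

The multiplier algebra reduces to this case by a commutator estimate.

\begin{lemma}\label{l:comm}
If $h$ is holomorphic on $\D$ and $0\le\phi\le1/\rho$ is measurable,
then
$$
|h|\,\PP\phi\le\PP(|h|\phi)+14\,\PP|h'|.
$$
\end{lemma}

\begin{proof}
It suffices to prove that
$$
\int_\D\frac{|h(w)-h(z)|}{|1-\bar wz|^3}\,dA(w)\le14\,\PP|h'|(z).
$$
With $k=h\circ\sigma_z$, formula \eqref{e:inv} turns this into
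\begin{equation}\label{e:hardy}
\int_\D\frac{|k(\xi)-k(0)|}{|1-\bar z\xi|}\,dA(\xi)
\le14\int_\D\frac{\rho(a)|k'(a)|}{|1-\bar za|}\,dA(a).
\end{equation}
We may assume that the right side is finite. Then
$k'(\xi)=3\int_\D\rho(a)^2(1-\bar a\xi)^{-4}k'(a)\,dA(a)$. Integrating
from $0$ to $\xi$ and using $|1-(1-\bar a\xi)^3|\le7|a|$, we obtain
$$
|k(\xi)-k(0)|\le7\int_\D\frac{\rho(a)^2|k'(a)|}{|1-\bar a\xi|^3}\,dA(a).
$$
The substitution $\xi=\sigma_a(w)$ gives
$$
\int_\D\frac{dA(\xi)}{|1-\bar a\xi|^3|1-\bar z\xi|}
=\frac1{\rho(a)|1-\bar za|}\int_\D\frac{dA(w)}{|1-\overline{\sigma_a(z)}w|}
\le\frac2{\rho(a)|1-\bar za|}.
$$
Now \eqref{e:hardy} follows from Fubini's theorem.
\end{proof}

Let $\mathcal L^\sharp$ consist of the measurable $\phi\ge0$ such that
$\rho\phi$ is bounded and $|h|\phi\in\mathcal L$ for all $h\in X$. By
Lemma \ref{l:comm} and the inequality $\PP(1/\rho)\le2/\rho$, this
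family is stable. If $g\in\Hi$ and $h\in X$, then
$|gh'|\in\mathcal L$, so $gh\in X$ exactly when
$|h||g'|\in\mathcal L$. Hence
$$
\mathsf M(X)=\Hi\cap X(\mathcal L^\sharp),
$$
and (i)--(iii) for $\mathsf M(X)$ follow from the case already
treated.

We turn to the list of spaces. In each case $\mathcal L$ is obtained
by writing $\phi$ for $|h'|$ in the defining condition; for
$\mathcal B_0$ we also require $\rho\phi$ to be bounded. Only the
invariance under $\PP$ needs proof.

(a) We have
$\rho(\sigma_z(\xi))/\rho(z)=\rho(\xi)|1-\bar z\xi|^{-2}\le2|1-\bar z\xi|^{-1}$,
and the last quantity is at least $1$. So if
$\rho\phi\le\tau(\rho)$, then \eqref{e:inv} gives, with constants
depending on $\tau$,
$$
\rho(z)\PP\phi(z)\lesssim\tau(\rho(z))\int_\D\frac{dA(\xi)}{|1-\bar z\xi|^{1+\alpha}}
\lesssim\tau(\rho(z)).
$$
The choice $\tau=1$ corresponds to $\mathcal B$. For $\mathcal B_0$,
\eqref{e:inv} and H\"older's inequality give
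$\rho(z)\PP\phi(z)\lesssim\|(\rho\phi)\circ\sigma_z\|_{L^3(dA)}$. This
tends to $0$ as $|z|\to1$ by dominated convergence, because
$|\sigma_z(\xi)|\to1$ for each $\xi$.

(b), (c) Part (a) with $\tau(t)=\sqrt t$ says that
$\PP(\rho^{-1/2})\lesssim\rho^{-1/2}$. By the Cauchy--Schwarz
inequality, $(\PP\phi)^2\lesssim\rho^{-1/2}\,\PP(\rho^{1/2}\phi^2)$.
For any measurable $v\ge0$, Fubini's theorem then gives
\begin{equation}\label{e:schur}
\int_\D(\PP\phi)^2v\,dA\lesssim\int_\D\phi(w)^2\Big(\int_\D v\,d\lambda_w\Big)dA(w),
\end{equation}
where
$$
d\lambda_w(z)=\rho(\sigma_w(z))^{3/2}\,\frac{dA(z)}{\rho(z)^2}.
$$
The measure $\lambda_w$ is the image under $\sigma_w$ of the radial
measure $\rho^{-1/2}dA$, which has mass $2$. If $v$ is superharmonic,
then $\int v\,d\lambda_w\le2v(w)$, and (c) follows.

For (b), let $v_a(z)=K(\rho(\sigma_a(z)))$. This function of $(a,z)$
is symmetric and M\"obius invariant, and the measure $\rho^{-2}dA$ is
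M\"obius invariant. Changing variables by the automorphism of $\D$
that interchanges $a$ and $w$, we get
$\int v_a\,d\lambda_w=\int v_\xi(w)\,d\lambda_a(\xi)$. Put
$\Phi(\xi)=\int_\D\phi^2v_\xi\,dA$. Then \eqref{e:schur} yields
$$
\int_\D(\PP\phi)^2v_a\,dA\lesssim\int_\D\Phi\,d\lambda_a
=\int_\D(\Phi\circ\sigma_a)\,\rho^{-1/2}dA.
$$
The right side is bounded in $a$ if $\Phi$ is bounded. If $\Phi$ also
vanishes at the boundary, then so does the right side, by dominated
convergence.

(d) By the Forelli--Rudin theorem \cite[Theorem 2.10]{Z}, for
$1\le q<\infty$ the operator $\PP$ is bounded on
$L^q(\rho^\alpha dA)$ exactly when $0<\alpha+1<2q$. This completes the
proof. \qed

\begin{remark}
Several special cases of Theorem \ref{t3} (i) were known, each by an
argument adapted to the space, often based on Jones's explicit
solution of the $\db$-equation \cite{J}. Besides \cite{To} and
\cite{P}, see Sundberg--Wolff \cite{SW} for
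$\Hi\cap\mathcal Q_{1,0}$, Nicolau \cite{Ni} for bounded functions in
certain Besov spaces, Nicolau--Xiao \cite{NX} for
$\Hi\cap\mathcal Q_p$ with $0<p<1$, Xiao \cite{X1} and Luo \cite{L2}
for multipliers of weighted Dirichlet spaces, and Li--Wulan \cite{LW}
for $\mathsf M(\mathcal Q_K)$ with a class of weights $K$. Cases of
(ii) are due to Banjade--Trent \cite{BT}, Banjade \cite{Ba} and
Li--Wulan \cite{LW}, and a case of (iii) is due to Luo \cite{L1}. For
data in $\mathsf M(\mathcal B)$, Ortega--F\`abrega \cite{OF} solved
the corona equation in $\mathcal B$, which does not provide bounded
solutions. To the best of our knowledge, the pointwise estimates in
Theorems \ref{t1} and \ref{t2} are new, as are (i)--(iii) for
$\mathsf M(\mathcal B)$ and $\Hi\cap\mathcal B_0$, and (iii) for
$\mathsf M(\mathcal Q_p)$ with $0<p\le1$.

The proof needs no description of $\mathsf M(X)$. This matters for
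$\mathcal Q_K$, since Cao--Jiang--Li \cite{CJL} have shown that the
logarithmic Carleson condition, which describes
$\mathsf M(\mathcal Q_p)$ in \cite{X2}, does not describe
$\mathsf M(\mathcal Q_K)$ in general. Simultaneous control of the
supremum and Bloch norms also arises in a different problem, the
description of the closure of $\Hi$ in $\mathcal B$; see Hu--Zhou
\cite{HZ}.
\end{remark}

\end{document}
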